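\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Pathwise boundary values for elliptic problems\\ with white noise loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirichlet, Neumann and Robin problems for $-\Delta+\lambda$ with a white noise load are considered on a bounded Lipschitz domain $D\subset\R^d$, $d\ge2$. Lasanen, Roininen and Huttunen solved them using boundary operators that depend on the law of the unknown, and proved uniqueness in a class of Gaussian fields.

We show that the boundary condition is attained as an almost sure limit of classical boundary values on interior surfaces, and that in this form it determines the solution among all distributions. This holds in every dimension and for every noise that is continuous in probability on $L^2(D)$, including all L\'evy white noises.

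For Gaussian white noise, dimension four is critical. The convergence in $L^2(\partial D)$ (Dirichlet) or $H^{-1}(\partial D)$ (Neumann, Robin) is strong for $d\le3$ and weak but not strong for $d=4$. It fails for $d\ge5$, where a norm adapted to the problem is used instead. The same estimates give the endpoint Besov regularity and sharp finite element rates, without convexity or smoothness of $D$.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer unit normal $n$, and let $\lambda>0$. This paper concerns the boundary value problem (BVP)
\begin{equation}\label{eq:bvp}
\left\{\begin{array}{rll}
-\Delta X+\lambda X&=\xi&\text{in }D,\\
BX&=0&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $Bu=u|_{\partial D}$ (Dirichlet) or $Bu=\partial_nu+\beta u|_{\partial D}$ with $\beta\ge0$ (Neumann, Robin). The load $\xi$ is random, and the leading example is the Gaussian white noise $\dot W$.

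The Dirichlet problem with $\xi=\dot W$ goes back to Walsh \cite{walsh}. For $d\le3$ its solution is continuous, and Buckdahn and Pardoux \cite{bp} treated semilinear equations as well. The other cases are harder to formulate. The solution has fewer than $2-d/2$ derivatives, so the trace theorems provide no normal derivative in any dimension, and for $d\ge4$ the solution is not a function.

Lasanen, Roininen and Huttunen \cite{lrh} replaced $B$ by its measurable linear extension from the Cameron--Martin space of the unknown. Their main theorem gives a solution in $H^{-r}(D)$, $r>d/2-1$. It is unique among the centred Gaussian fields whose Cameron--Martin space embeds in $H^1(D)$ and consists of functions with Laplacian in $L^2(D)$. In this formulation the boundary operator changes with the law of the candidate solution, and non-Gaussian candidates and loads are excluded.

Later work has mostly built the boundary condition into the resolvent or the Green function. This gives the regularity $H^s$, $s<2-d/2$, by a spectral computation; see Bolin, Kirchner and Kov\'acs \cite{bkk}, Cox and Kirchner \cite{ck} and, for symmetric L\'evy noise with Dirichlet conditions on smooth domains, Jim\'enez \cite{jim}. It does not say how a realization attains the boundary condition. Rozanov \cite{roz} defined boundary traces of random fields, viewed as Hilbert space processes, on smooth boundaries. For the Gaussian free field, a zero Dirichlet condition is expressed in \cite{bpr,ap} by the decay of averages near the boundary. Our formulation is close to these in spirit.

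We mollify a distribution $u$ at scale $t$ and apply the classical operator $B$ on a surface at distance of order $t$ from $\partial D$. The result $B_tu$ involves no probability. Theorem \ref{th:main} shows that $B_tX\to0$ almost surely, and that this property singles out $X$ among all distributions on $D$. No condition on the law, the regularity or the growth of a competitor is needed, and the load need not be Gaussian or have any moments. For $\xi=\dot W$ the solution is the field of \cite{lrh}, and the uniqueness proved there is a special case.

Theorem \ref{th:crit} decides when the limit can be taken in the spaces of the classical $L^2$ theory on Lipschitz domains \cite{dahlberg,jk}. If $m\in\{0,1\}$ is the order of $B$, $\xi=\dot W$ and $d\ge4$, then almost surely
\[
\|B_tX\|_{H^{-m}(\partial D)}\asymp t^{2-d/2}\qquad\text{as }t\to0 .
\]
The pathwise problem with weak convergence in $H^{-m}(\partial D)$ is uniquely solvable for $d\le4$ and has no solution for $d\ge5$. To our knowledge both theorems are new. The formulation also covers monotone semilinear equations for $d\le3$, a direction raised at the end of \cite{lrh}.

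Several tools are borrowed. Mollification combined with a transversal flow appears in Ern and Guermond \cite{eg}. The energy comparison in Lemma \ref{lem:layer} follows the method of Savar\'e \cite{savare}. The uniqueness proof is a duality argument based on the Rellich identity, as in \cite{jk}, and the reduction to second moments is the factorization theorem of Nikishin and Maurey. The main estimate measures the energy in a boundary layer according to the distance of the load from $\partial D$.

This estimate also applies to finite elements. The bound in \cite{lrh} for the root mean square error on polygons is $O(h^s)$ with some $s<1/2$, in a negative norm. For Dirichlet conditions, the $L^2$ rate $h^{2-d/2}$ is known under $H^2$ regularity \cite{bkk}, and with an arbitrarily small loss under weaker regularity \cite{ck}. Pryer \cite{pryer} recently proved two-sided bounds for a discontinuous Galerkin method, including polygons with one reentrant corner. We obtain the sharp rate for conforming methods on all Lipschitz polytopes and for all three boundary conditions, with an analogue in negative norms in every dimension.

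Section \ref{sec:prelim} collects known facts. Section \ref{sec:bo} introduces and estimates the operators $B_t$. The two main theorems are proved in Section \ref{sec:ex}. Section \ref{sec:reg} treats regularity and the semilinear equation, and Section \ref{sec:fem} treats Galerkin approximations.

\section{Analytic and probabilistic preliminaries}\label{sec:prelim}

All spaces are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. For an operator $K$, the symbols $\|K\|$, $\|K\|_{\HS}$ and $s_k(K)$ denote its norm, Hilbert--Schmidt norm and singular values. The constants $c,C>0$ do not depend on layer widths or mesh sizes.

Put $L=-\Delta+\lambda$. In the Dirichlet case let $m=0$, $H=H^1_0(D)$ and $\beta=0$. Otherwise let $m=1$ and $H=H^1(D)$. The solution operator $T:L^2(D)\to H$ is defined by $a(Tf,\phi)=(f,\phi)$ for all $\phi\in H$, where
\[
a(u,v)=\int_D(\nabla u\cdot\nabla v+\lambda uv)\,dx+\beta\int_{\partial D}uv\,d\sigma .
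\]
On the boundary we use the duality $\langle\cdot,\cdot\rangle$ induced by $\sigma$ and the spaces
\[
Y_\theta=H^{\theta-m}(\partial D),\qquad 0\le\theta\le1 .
\]
Thus $Y_{1/2}$ is the usual space of boundary data, and $Y_0$ is the dual of $H^m(\partial D)$.

The spaces $B^s_{2,q}(D)$ and $H^s(D)=B^s_{2,2}(D)$ are defined by restriction from $\R^d$, and they obey the same real interpolation formulas as on $\R^d$ \cite{triebel}. Let $(e_k)$ be an orthonormal basis of $L^2(D)$ with $Te_k=\lambda_k^{-1}e_k$ and $\lambda_k$ nondecreasing. We use the standard bounds
\begin{equation}\label{eq:weyl}
\lambda_k\asymp k^{\frac2d},\qquad
s_k\big(L^2(D)\hookrightarrow H^{-r}(D)\big)\asymp k^{-\frac rd},\qquad
s_k\big(H^1(\partial D)\hookrightarrow L^2(\partial D)\big)\le Ck^{-\frac1{d-1}},
\end{equation}
where $r\ge0$. Moreover,
\begin{equation}\label{eq:spec}
\|u\|_{H^s(D)}^2\le C_s\sum_k\lambda_k^s(u,e_k)^2,\qquad u\in H,\quad s\le1 .
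\end{equation}
This is coercivity for $s=1$. It follows from $u=L^NT^Nu$ for $s=-2N$, and by interpolation in between. Hence $T:L^2(D)\to H^s(D)$ is Hilbert--Schmidt for $s<2-d/2$.

Let $G$ be a bounded Lipschitz domain, and let $w\in H^1(G)$ with $\Delta w\in L^2(G)$. By a theorem of Ne\v cas \cite[Theorem 4.24]{mclean}, $w|_{\partial G}\in H^1(\partial G)$ if and only if $\partial_nw\in L^2(\partial G)$. In that case the Rellich identity
\begin{multline}\label{eq:rellich}
\int_{\partial G}\Big[(V\cdot n)\big(|\nabla_\tau w|^2-(\partial_nw)^2\big)-2(V\cdot\nabla_\tau w)\partial_nw\Big]d\sigma\\
=\int_G\Big[(\operatorname{div}V)|\nabla w|^2-2V'\nabla w\cdot\nabla w-2(V\cdot\nabla w)\Delta w\Big]dx
\end{multline}
holds for every smooth vector field $V$. Here $V'$ is the Jacobian matrix and $\nabla_\tau$ is the tangential gradient. For the identity in this generality, see the density theorem of \cite{cd} and \cite[Section 4]{cws}.

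Random variables are defined on a complete probability space $(\Omega,\Sigma,P)$. A \emph{random distribution} is a map $X:\Omega\to\mathcal D'(D)$ such that $\langle X,\psi\rangle$ is measurable for each $\psi\in C_0^\infty(D)$.

\begin{definition}
An \emph{$L^2$-noise} is a continuous linear map $\xi$ from $L^2(D)$ into the space $L^0(P)$ of random variables, equipped with convergence in probability.
\end{definition}

Gaussian white noise is an $L^2$-noise. So is every L\'evy white noise, given on simple functions by $\E e^{i\xi(f)}=\exp\int_D\ell(f(x))\,dx$ with a L\'evy exponent $\ell$. Indeed, $D$ has finite measure and $|\ell(y)|\le\varepsilon+C_\varepsilon y^2$ for each $\varepsilon>0$, so $\xi$ extends continuously to $L^2(D)$.

\begin{theorem}[Nikishin, Maurey; see \cite{maurey} and {\cite[Chapter III.H]{woj}}]\label{th:nm}
For each $L^2$-noise $\xi$ there is a probability measure $Q$, equivalent to $P$, such that $\E_Q\,\xi(f)^2\le C\|f\|^2$ for all $f\in L^2(D)$.
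\end{theorem}

Let $K$ be a Hilbert--Schmidt operator from $L^2(D)$ into a separable Hilbert space with orthonormal basis $(h_k)$. By Theorem \ref{th:nm}, the series $\widehat K\xi=\sum_k\xi(K^*h_k)h_k$ converges almost surely, and
\begin{equation}\label{eq:hs}
\E_Q\|\widehat K\xi\|^2\le C\|K\|_{\HS}^2 .
\end{equation}
The inner product of $\widehat K\xi$ with any $h$ equals $\xi(K^*h)$ a.s. Therefore $R\widehat K\xi=\widehat{RK}\xi$ a.s.\ for bounded $R$. For $\xi=\dot W$ we take $Q=P$, and \eqref{eq:hs} is an equality with $C=1$. Choosing for $K$ the inclusion into $H^{-d}(D)$, we regard $\xi$ itself as a random distribution.

\section{Pathwise boundary operators}\label{sec:bo}

A partition of unity gives a field $V\in C_0^\infty(\R^d;\R^d)$ with $V\cdot n\le-\kappa<0$ a.e.\ on $\partial D$. Let $\Psi_t$ be its flow, and put
\[
D_t=\Psi_t(D),\qquad S_t=D\setminus\overline{D_t}.
\]
In a chart where $D=\{x_d>\gamma(x')\}$, the function $x_d-\gamma(x')$ increases along the flow near $\partial D$ at a rate bounded above and below. Consequently $(z,s)\mapsto\Psi_s(z)$ is bi-Lipschitz on $\partial D\times[0,3]$ and maps $\partial D\times(0,t)$ onto $S_t$ (cf.\ \cite{hmt,eg}). In particular, there is $c_0>0$ with
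\[
\operatorname{dist}(\partial D_s,\partial D_t)\ge4c_0|s-t|,\qquad 0\le s,t\le3 .
\]
The normal of $D_t$ at $\Psi_t(z)$ has the direction of $(\Psi_t')^{-\mathsf T}n(z)$, and the surface Jacobian is $j_t=\det(\Psi'_t)\,|(\Psi_t')^{-\mathsf T}n|$. Both are smooth functions of $t$ with values in $L^\infty(\partial D)$.

Fix a smooth radial $\eta\ge0$ with integral one and compact support in $\{|x|<c_0\}$, and write $\eta_t=t^{-d}\eta(\cdot/t)$. If $Lu=0$ in the ball of radius $c_0t$ about $x$, then taking spherical means gives
\begin{equation}\label{eq:mean}
\eta_t*u(x)=\mu(t)u(x),\qquad \mu(t)=\int\eta_t(y)\cosh(\sqrt\lambda\,y_1)\,dy .
\end{equation}
Note that $\mu(t)\ge1$ and $\mu(t)\to1$ as $t\to0$.

\begin{definition}\label{def:B}
Let $u\in\mathcal D'(D)$ and $0<t\le1$. The function $u_t=\eta_t*u$ is smooth near $\overline{D_t}$. We define $B_tu\in Y_1$ by
\[
B_tu=u_t\circ\Psi_t|_{\partial D}\quad(m=0),\qquad
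B_tu=j_t\,(\partial_nu_t+\beta u_t)\circ\Psi_t|_{\partial D}\quad(m=1),
\]
where $\partial_n$ is the classical normal derivative on $\partial D_t$.
\end{definition}

Differentiation of the kernel shows that $t\mapsto B_t$ is $C^1$ on $(0,1]$ with values in the bounded operators from $H^{-d}(D)$ to $Y_1$. For some $N\ge1$,
\begin{equation}\label{eq:crude}
\|\partial_tB_t\|_{H^{-d}(D)\to Y_1}\le Ct^{-N}.
\end{equation}
All finer estimates are derived from the operators
\[
A_t:L^2(D)\to H^1(S_{2t}),\qquad A_tf=(Tf)|_{S_{2t}} .
\]
We write $1_G$ for multiplication by the indicator function of $G$.

\begin{lemma}\label{lem:layer}
Let $0<t\le1$. Then
\begin{enumerate}
\item[(a)] $\|A_tf\|^2_{H^1(S_{2t})}\le Ct\,\|f\|\,\|Tf\|_{H^1(D)}$, and hence $\|A_t\|^2\le Ct$;
\item[(b)] $\|A_t1_{S_r}\|^2\le Ctr$ for $0<r\le2$;
\item[(c)] $\|A_t1_{D_r}\|^2_{\HS}\le Ct\int_r^2\rho^{1-d}\,d\rho$ for $4t\le r\le1$.
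\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=Tf$ and $M^2=\sup_{0<s\le3}s^{-1}\|v\|^2_{H^1(S_s)}$. The trace theorem, applied to the functions $v\circ\Psi_s$, gives $\int_{S_t}v^2\le Ct\|v\|_{H^1(D)}^2$. Put $w_t=v\circ\Psi_t$ if $m=1$. If $m=0$, extend $v$ by zero and put $w_t=v\circ\Psi_{-t}$. Then $w_t\in H$ and
\[
a(w_t-v,w_t-v)=a(w_t,w_t)-a(v,v)-2(f,w_t-v).
\]
If $m=0$, then $w_t=0$ on $S_t$, so the left side is at least $\int_{S_t}|\nabla v|^2$. A change of variables gives $a(w_t,w_t)\le(1+Ct)a(v,v)$. If $m=1$, the left side is nonnegative, and
\begin{align*}
a(w_t,w_t)-a(v,v)&\le Ct\|v\|_{H^1(D)}^2-\int_{S_t}|\nabla v|^2+C\int_{S_t}|v||\nabla v|\\
&\le Ct\|v\|_{H^1(D)}^2-\frac12\int_{S_t}|\nabla v|^2 .
\end{align*}
Here the integral of $|v||\nabla v|$ bounds the change of the Robin term. In both cases we conclude that
\begin{equation}\label{eq:M}
M^2\le C\|v\|^2_{H^1(D)}+C\sup_{0<t\le1}t^{-1}|(f,w_t-v)| .
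\end{equation}

(a) We have $\|w_t-v\|\le Ct\|v\|_{H^1(D)}$ and $\|v\|_{H^1(D)}\le C\|f\|$. Thus \eqref{eq:M} gives $M^2\le C\|f\|\|v\|_{H^1(D)}$. In particular $M$ is finite.

(b) Let $f$ vanish outside $S_r$. For a.e.\ $(z,s)\in\partial D\times(0,r)$,
\[
|w_t-v|^2(\Psi_sz)\le Ct\int_{(s-t)_+}^{s+t}|\nabla v|^2(\Psi_{s'}z)\,ds' .
\]
Integration in $z$ and $s$ yields
\[
\|w_t-v\|^2_{L^2(S_r)}\le Ct\min(r,2t)\int_{S_{r+t}}|\nabla v|^2\le Ct\min(r,2t)(r+t)M^2\le Ct^2rM^2 .
\]
Also $\|v\|_{H^1(D)}^2\le C(f,v)\le C\sqrt r\,M\|f\|$. Now \eqref{eq:M} gives $M\le C\sqrt r\,\|f\|$, which proves (b).

(c) For $y\in D_r$ let $\rho=\rho(y)=\sup\{s\le1:y\in D_s\}$ and $\varphi_y=\mu(\rho)^{-1}\eta_\rho(\cdot-y)$. The ball of radius $c_0\rho$ about $y$ lies in $D_{2t}$, and also in $S_{2\rho}$ if $\rho<1$. Since $\|\varphi_y\|^2\le C\rho^{-d}$, parts (a) and (b) give $\|A_t\varphi_y\|^2_{H^1(S_{2t})}\le Ct\rho^{1-d}$.

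Let $(\phi_k)$ be an orthonormal basis of $H^1(S_{2t})$. We have $A_tL\psi=0$ for $\psi\in C_0^\infty(D_{2t})$, so $LA_t^*\phi_k=0$ in $D_{2t}$. By \eqref{eq:mean}, $A_t^*\phi_k(y)=(A_t^*\phi_k,\varphi_y)$. Parseval's identity now gives
\[
\|A_t1_{D_r}\|_{\HS}^2=\int_{D_r}\sum_k|A_t^*\phi_k(y)|^2dy
=\int_{D_r}\|A_t\varphi_y\|^2_{H^1(S_{2t})}dy\le Ct\Big(1+\int_r^1\rho^{1-d}d\rho\Big).\qedhere
\]
\end{proof}

From now on $\|A_tf\|$ denotes the norm in $H^1(S_{2t})$.

\begin{lemma}\label{lem:B}
Let $0<t\le1$ and $f\in L^2(D)$. Then
\begin{enumerate}
\item[(a)] $\|B_tTf\|_{Y_1}+t\|\partial_tB_tTf\|_{Y_1}\le Ct^{-1/2}\|A_tf\|\le C\|f\|$;
\item[(b)] $\|B_tTf\|_{Y_0}\le Ct^{1/2}\|A_tf\|$, provided that $m=0$ or that $f=0$ on $S_{2t}$;
\item[(c)] $\|B_tTf\|_{Y_\theta}\le Ct^{(1-\theta)/2}\|f\|$ for $0\le\theta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=Tf$. A ball of radius $c_0t$ meets $\partial D_t$ in a set of measure at most $Ct^{d-1}$. For bounded $\zeta$ supported in $\{|x|<c_0\}$ and $\zeta_t=t^{-d}\zeta(\cdot/t)$, the Cauchy--Schwarz inequality therefore gives
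\begin{equation}\label{eq:moll}
\|\zeta_t*F\|_{L^2(\partial D_t)}\le Ct^{-1/2}\|F\|_{L^2(S_{2t})} .
\end{equation}

(a) The functions $B_tv$ and $t\partial_tB_tv$, and for $m=0$ their tangential gradients, are finite sums of terms $(\zeta_t*F)\circ\Psi_t$ with uniformly bounded coefficients. Here $F$ is $v$ or a first derivative of $v$, and $\zeta$ is one of $\eta$, $\partial_i\eta$, $\operatorname{div}(x\eta)$. Apply \eqref{eq:moll} and Lemma \ref{lem:layer}(a).

(b) For $m=0$, combine \eqref{eq:moll} with the Poincar\'e inequality along the flow,
\begin{equation}\label{eq:poin}
\|v\|_{L^2(S_{2t})}\le Ct\|A_tf\| .
\end{equation}
Let $m=1$ and $g\in H^1(\partial D)$. Choose $G\in H^1(D)$ with $G(\Psi_sz)=g(z)$ for $0\le s\le2$. Then $\|G\|_{H^1(S_t)}\le C\sqrt t\,\|g\|_{H^1(\partial D)}$. By \eqref{eq:mean}, $\eta_t*v=\mu(t)v$ near $\partial D_t$. Subtracting Green's formula on $D_t$ from $a(v,G)=(f,G)$, we get
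\[
\mu(t)^{-1}\langle B_tv,g\rangle=-\int_{S_t}(\nabla v\cdot\nabla G+\lambda vG)\,dx+\beta\int_{\partial D}(j_t\,v\circ\Psi_t-v)g\,d\sigma .
\]
Integration along the flow gives $\|v\circ\Psi_t-v\|_{L^2(\partial D)}\le C\sqrt t\,\|A_tf\|$. The same bound holds for $(j_t-1)v\circ\Psi_t$, by \eqref{eq:moll} and $|j_t-1|\le Ct$. Thus both integrals are bounded by $C\sqrt t\,\|A_tf\|\,\|g\|_{H^1(\partial D)}$.

(c) The case $\theta=1$ is contained in (a). For $\theta=0$, apply (a) and Lemma \ref{lem:layer}(b) to $1_{S_{2t}}f$, and apply (b) to $1_{D_{2t}}f$. Interpolation gives the remaining cases.
\end{proof}

We next recover a solution of $Lu=0$ from $B_tu$. For $0\le s\le1$, let $a_s$ be the pullback under $\Psi_s$ of the form $a$ of the domain $D_s$. These forms are uniformly coercive on $H^1(D)$ and depend smoothly on $s$. For $b\in Y_{1/2}$ define $P_sb\in H^1(D)$ by
\[
\begin{array}{ll}
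P_sb|_{\partial D}=b\quad\text{and}\quad a_s(P_sb,\phi)=0\ \text{ for all }\phi\in H&(m=0),\\[2pt]
a_s(P_sb,\phi)=\langle b,\phi|_{\partial D}\rangle\ \text{ for all }\phi\in H&(m=1).
\end{array}
\]
The operators $P_s:Y_{1/2}\to H^1(D)$ are injective and depend smoothly on $s$ in operator norm. A distribution $u$ with $Lu=0$ in $D$ is smooth, so \eqref{eq:mean} and Green's formula on $D_t$ give
\begin{equation}\label{eq:repr}
\mu(t)\,u\circ\Psi_t=P_tB_tu,\qquad 0<t\le1 .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\psi\in C_0^\infty(D)$, and define $g_s\in H^{m-1/2}(\partial D)$ by $\langle b,g_s\rangle=(P_sb,\psi)$ for $b\in Y_{1/2}$. Then $g_s\in H^m(\partial D)$, and $g_s\to g_0$ in $H^m(\partial D)$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $v_s\in H$ satisfy $a_s(v_s,\phi)=(\psi,\phi)$ for all $\phi\in H$, and put $w_s=v_s\circ\Psi_{-s}$. Then $v_s\to v_0$ in $H^1(D)$ and $g_s\to g_0$ in $H^{m-1/2}(\partial D)$. The function $w_s$ solves $Lw_s=(\psi/\det\Psi_s')\circ\Psi_{-s}$ in $D_s$ with the homogeneous boundary condition. Hence the theorem of Ne\v cas and \eqref{eq:rellich} apply to it. Green's formula gives
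\[
g_s=-j_s(\partial_nw_s)\circ\Psi_s\quad(m=0),\qquad g_s=v_s|_{\partial D}\quad(m=1),
\]
so $g_s\in H^m(\partial D)$.

Let $I_s$ be the right side of \eqref{eq:rellich} for $w_s$ on $D_s$. Pulling back to $D$, we see that $I_s\to I_0$. Pulling back the left side, and using $\nabla_\tau w_s=0$ or $\partial_nw_s=-\beta w_s$, we obtain
\begin{align*}
\int_{\partial D}|V\cdot n|\,g_s^2\,d\sigma&=I_s+O(s)\|g_s\|^2_{L^2(\partial D)}&&(m=0),\\
\int_{\partial D}|V\cdot n|\,|\nabla_\tau g_s|^2d\sigma&=-I_s+\int_{\partial D}\big(\beta^2|V\cdot n|g_s^2+2\beta g_sV\cdot\nabla_\tau g_s\big)d\sigma\\
&\qquad+O(s)\|g_s\|^2_{H^1(\partial D)}&&(m=1).
\end{align*}
Recall that $|V\cdot n|\ge\kappa$, and that $g_s\to g_0$ in $L^2(\partial D)$ if $m=1$. The identities show first that $g_s$ is bounded in $H^m(\partial D)$ for small $s$, so it converges weakly to $g_0$ there. They then show that the left sides converge to their values at $s=0$. Weak convergence together with convergence of an equivalent Hilbert norm is strong convergence.
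\end{proof}

\begin{definition}\label{def:star}
The Hilbert space $Y_*$ is the completion of $Y_{1/2}$ in the norm
\[
\|b\|_*^2=\int_0^1\Big(\|P_sb\|^2_{H^{-d}(D)}+\|\partial_sP_sb\|^2_{H^{-d}(D)}\Big)ds .
\]
\end{definition}

This norm depends only on $D$, $L$, $B$ and $V$. The inclusion $Y_{1/2}\hookrightarrow Y_*$ is Hilbert--Schmidt, because $H^1(D)\hookrightarrow H^{-d}(D)$ is Hilbert--Schmidt and $P_s$, $\partial_sP_s$ are uniformly bounded. The Sobolev inequality on $(0,1)$ gives
\begin{equation}\label{eq:star}
\sup_{0\le s\le1}\|P_sb\|_{H^{-d}(D)}\le C\|b\|_* .
\end{equation}

\begin{remark}
The limit of $B_t$ extends the usual boundary operator. Let $u\in H^1(D)$ with $Lu\in L^2(D)$, and put $w=u-TLu$. By Lemma \ref{lem:B}(c), $B_tTLu\to0$ in $Y_{1/2}$. Moreover, $\mu(t)^{-1}B_tw$ is the trace of $w\circ\Psi_t$ if $m=0$, and the functional $a_t(w\circ\Psi_t,\cdot)$ if $m=1$. Since $w\circ\Psi_t\to w$ in $H^1(D)$, we get $B_tu\to Bu$ in $Y_{1/2}$.
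\end{remark}

\section{Existence and uniqueness of the solution}\label{sec:ex}

For white noise, the mean square size of $B_tX$ is a Hilbert--Schmidt norm. We determine it first.

\begin{lemma}\label{lem:HS}
For all small $t>0$, the operator $B_tT:L^2(D)\to Y_0$ satisfies
\[
\|B_tT\|^2_{\HS}\le Ct\log(1/t)\quad(d\le3),\qquad
ct^{4-d}\le\|B_tT\|^2_{\HS}\le Ct^{4-d}\quad(d\ge4).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:B}(b) and \ref{lem:layer}(c),
\[
\|B_tT1_{D_{4t}}\|_{\HS}^2\le Ct^2\int_t^2\rho^{1-d}d\rho,
\]
which obeys the stated upper bounds. It remains to bound $R=B_tT1_{S_{4t}}$. Lemma \ref{lem:layer}(b) gives $\|A_t1_{S_{4t}}\|\le Ct$. The map $F\mapsto\eta_t*F$ from $L^2(S_{2t})$ to $L^2(\partial D_t)$ has squared Hilbert--Schmidt norm $\sigma(\partial D_t)\int\eta_t^2\le Ct^{-d}$. For $m=0$, these two facts and \eqref{eq:poin} give $\|R\|^2_{\HS}\le Ct^{4-d}$.

For $m=1$, regard $R$ as an operator into $L^2(\partial D)$. The same two facts give $\|R\|_{\HS}^2\le Ct^{2-d}$, and Lemma \ref{lem:B}(a) gives $\|R\|^2\le Ct$. By \eqref{eq:weyl}, $L^2(\partial D)$ has an orthonormal basis $(b_k)$ that is orthogonal in $H^1(\partial D)$ and satisfies $\|b_k\|^2_{H^1(\partial D)}\ge ck^{2/(d-1)}$. The squared Hilbert--Schmidt norm of $R$ into $H^{-1}(\partial D)$ is therefore at most
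\[
C\sum_kk^{-\frac2{d-1}}\|R^*b_k\|^2\le Ct\sum_{k\le t^{1-d}}k^{-\frac2{d-1}}+Ct^2\,t^{2-d}.
\]
This is $O(t)$ for $d=2$, $O(t\log(1/t))$ for $d=3$, and $O(t^{4-d})$ for $d\ge4$.

For the lower bound, choose at least $ct^{1-d}$ points $x_i\in\partial D_t$ at mutual distances at least $8c_0t$. Let $\chi$ be smooth, supported in $\{|x|<3c_0\}$ and equal to one on $\{|x|\le2c_0\}$. Put
\[
v_i(x)=\chi\Big(\frac{x-x_i}{t}\Big)p_i(x),\qquad
p_i=1\ \ (m=0),\qquad p_i(x)=\frac{V(x_i)\cdot(x_i-x)}{t}\ \ (m=1).
\]
Then $v_i\in C_0^\infty(D)$, so $v_i=Tf_i$ with $f_i=Lv_i$. The $f_i$ have disjoint supports and $\|f_i\|^2\le Ct^{d-4}$. Where $|x-x_i|<c_0t$ we have $\eta_t*v_i=p_i$. Hence, for small $t$, $B_tv_i\ge ct^{-m}$ on the support of
\[
g_i(z)=\big(1-|\Psi_tz-x_i|/(c_0t)\big)_+,\qquad z\in\partial D .
\]
Thus $\langle B_tv_i,g_i\rangle\ge ct^{d-1-m}$, while $\|g_i\|_{H^m(\partial D)}\le Ct^{(d-1)/2-m}$. It follows that $\|B_tv_i\|^2_{Y_0}\ge ct^{d-1}$, and
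\[
\|B_tT\|_{\HS}^2\ge\sum_i\frac{\|B_tv_i\|_{Y_0}^2}{\|f_i\|^2}\ge ct^{4-d}.\qedhere
\]
\end{proof}

We can now state the pathwise form of the BVP.

\begin{theorem}\label{th:main}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $\lambda>0$ and $\beta\ge0$, and let $\xi$ be an $L^2$-noise. In the Dirichlet, Neumann and Robin cases, the field $X=\widehat T\xi$ belongs almost surely to $H^s(D)$ for all $s<2-d/2$ and has the following properties.
\begin{enumerate}
\item For almost every $\omega$, the realization $X(\omega)$ is the unique $u\in\mathcal D'(D)$ such that
\begin{equation}\label{eq:path}
-\Delta u+\lambda u=\xi(\omega)\ \text{ in }D,\qquad \lim_{t\to0}\|B_tu\|_*=0 .
\end{equation}
\item For each Hilbert--Schmidt operator $K$ from $Y_{1/2}$ into a separable Hilbert space, $KB_tX\to0$ almost surely as $t\to0$. In particular, $\langle B_tX,g\rangle\to0$ almost surely for each $g\in H^m(\partial D)$.
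\item Let $\widetilde X$ be any random distribution such that $L\widetilde X=\xi$ almost surely and $\langle B_t\widetilde X,g\rangle\to0$ in probability for each $g\in H^m(\partial D)$. Then $\widetilde X=X$ almost surely.
\end{enumerate}
\end{theorem}

The theorem gives two formulations of \eqref{eq:bvp}. Part 1 uses one null set and an adapted norm. Parts 2 and 3 use a standard space of test functions, with a null set that may depend on the test function. Both lead to the same solution, which does not depend on $V$ or $\eta$.

Let us compare this with \cite{lrh}, where the solution is also $\widehat T\dot W$. The boundary space $H_{sc}(\partial D)$ used there is a Hilbert--Schmidt enlargement of $H^{-1/2}(\partial D)$. By part 2, the boundary value is an almost sure limit in that space. Conversely, let $\widetilde X$ be a Gaussian solution in the sense of \cite{lrh}, with Cameron--Martin space $\mathcal H$. The measurable boundary condition forces $Bh=0$, that is, $h=TLh$, for $h\in\mathcal H$. The map $L:\mathcal H\to L^2(D)$ is bounded by the closed graph theorem. Lemma \ref{lem:B}(c) then gives
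\[
\E\langle B_t\widetilde X,g\rangle^2=\sup_{\|h\|_{\mathcal H}\le1}\langle B_tTLh,g\rangle^2\le Ct\|g\|^2_{H^m(\partial D)} .
\]
Thus part 3 contains the uniqueness statement of \cite{lrh}.

One may ask whether a single null set serves for all $g\in H^m(\partial D)$. The answer depends only on the dimension.

\begin{theorem}\label{th:crit}
Let $X$ be as in Theorem \ref{th:main} with $\xi=\dot W$. The following statements hold for almost every $\omega$.
\begin{enumerate}
\item If $d\le3$, then $\|B_tX\|_{H^{-m}(\partial D)}\to0$ as $t\to0$.
\item If $d\ge4$, then $ct^{2-d/2}\le\|B_tX\|_{H^{-m}(\partial D)}\le Ct^{2-d/2}$ for $0<t<t_0(\omega)$, with nonrandom $c,C>0$.
\item The problem of finding $u\in\mathcal D'(D)$ such that
\begin{equation}\label{eq:weak}
-\Delta u+\lambda u=\dot W(\omega)\ \text{ in }D,\qquad \lim_{t\to0}\langle B_tu,g\rangle=0\ \text{ for all }g\in H^m(\partial D)
\end{equation}
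has the unique solution $X(\omega)$ if $d\le4$, and has no solution if $d\ge5$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
The regularity of $X$ follows from \eqref{eq:weyl}, \eqref{eq:spec} and \eqref{eq:hs}. Since $LTf=f$, we have $LX=\widehat{LT}\xi=\xi$ almost surely.

We begin with part 2. The paths of $F(t)=KB_tX$ are $C^1$ on $(0,1]$. By \eqref{eq:hs} and Lemma \ref{lem:B},
\[
\E_Q\|F(t)\|^2\le C\|K\|_{\HS}^2\,t^{1/2},\qquad \E_Q\|F'(t)\|^2\le C\|K\|_{\HS}^2\,t^{-2}.
\]
Therefore
\[
\E_Q\int_0^1\Big|\frac d{dt}\|F(t)\|^2\Big|\,dt\le C\|K\|_{\HS}^2\int_0^1t^{-3/4}dt<\infty .
\]
So $\|F(t)\|^2$ has a limit as $t\to0$, $Q$-almost surely, and the limit is zero by Fatou's lemma. The measures $P$ and $Q$ have the same null sets, which proves the first claim. The second is the case $K=\langle\cdot,g\rangle$.

Taking for $K$ the inclusion into $Y_*$ shows that $X(\omega)$ solves \eqref{eq:path} for almost every $\omega$. Let $w$ be the difference of two solutions of \eqref{eq:path}. Then $Lw=0$, and \eqref{eq:repr} and \eqref{eq:star} give
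\[
\|w\circ\Psi_t\|_{H^{-d}(D)}\le C\|B_tw\|_*\to0 .
\]
Since $w\circ\Psi_t\to w$ locally uniformly in $D$, we get $w=0$. This proves part 1.

For part 3, put $U=\widetilde X-X$ and $t_j=1/j$. The linear maps $g\mapsto\langle B_{t_j}U,g\rangle$ from $H^m(\partial D)$ to $L^0(P)$ are continuous and tend to zero pointwise. By the Banach--Steinhaus theorem for topological vector spaces \cite[Theorem 2.6]{rudin}, they are equicontinuous. Let $\psi$ and $g_s$ be as in Lemma \ref{lem:dual}. Since $LU=0$ a.s., \eqref{eq:repr} gives
\[
\mu(t_j)(U\circ\Psi_{t_j},\psi)=\langle B_{t_j}U,g_0\rangle+\langle B_{t_j}U,g_{t_j}-g_0\rangle .
\]
The right side tends to zero in probability, and the left side tends to $\langle U,\psi\rangle$ almost surely. Letting $\psi$ run through a countable dense subset of $C_0^\infty(D)$, we obtain $U=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Regard $B_tT$ as an operator into $Y_0$, and put
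\[
Z(t)=\|B_tX\|_{Y_0}-\|B_tT\|_{\HS}.
\]
By the Gaussian Poincar\'e inequality, $|\E Z(t)|\le\|B_tT\|$. Gaussian concentration (see \cite{bog}) then gives
\[
P\big(|Z(t)|>(1+x)\|B_tT\|\big)\le2e^{-x^2/2},\qquad x>0 .
\]
Here $\|B_tT\|\le Ct^{1/2}$ by Lemma \ref{lem:B}(c). Take $x=t^{-1/4}$ and $t=t_j=j^{-1/N}$, with $N$ from \eqref{eq:crude}. The Borel--Cantelli lemma gives $Z(t_j)\to0$ a.s. The interval $[t_{j+1},t_j]$ has length at most $t_j^{N+1}$. By \eqref{eq:crude}, the oscillation of $Z$ on it is at most
\[
Ct_j\big(\|X\|_{H^{-d}(D)}+\|T\|_{\HS:\,L^2(D)\to H^{-d}(D)}\big).
\]
Hence $Z(t)\to0$ a.s.\ as $t\to0$, and parts 1 and 2 follow from Lemma \ref{lem:HS}.

Let $d\le4$. Almost surely, $B_tX$ is bounded in $Y_0$. By Theorem \ref{th:main}, it also tends to zero against a countable dense subset of $H^m(\partial D)$. Thus $X(\omega)$ solves \eqref{eq:weak}. If $d\ge5$, then $\|B_{t_j}X\|_{Y_0}\to\infty$. Weakly convergent sequences are bounded, so $X(\omega)$ does not solve \eqref{eq:weak}.

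It remains to exclude other solutions. Fix $\omega$ for which $X(\omega)$ solves \eqref{eq:path}. Let $u$ solve \eqref{eq:weak}, and put $w=u-X(\omega)$. With $\psi$ and $g_s$ as in Lemma \ref{lem:dual}, \eqref{eq:repr} gives
\[
\mu(t_j)(w\circ\Psi_{t_j},\psi)=\langle B_{t_j}u,g_{t_j}\rangle-(P_{t_j}B_{t_j}X(\omega),\psi).
\]
The first term on the right pairs a weakly null sequence with a strongly convergent one, so it tends to zero. The second tends to zero by \eqref{eq:star}. Hence $w=0$.
\end{proof}

The test space $H^m(\partial D)$ cannot be replaced by $W^{m,q}(\partial D)$ for any $q>2$. In particular, smooth test functions do not give uniqueness. The usual corner singularity shows this.

\begin{example}
Let $\beta=0$, $2<q<\infty$ and $1/2<\alpha<1-1/q$. Using polar coordinates in the first two variables, put
\[
D=\{0<r<1,\ 0<\vartheta<\pi/\alpha\}\times(0,1)^{d-2},\qquad
h_0=r^{-\alpha}\sin\alpha\vartheta,\qquad h_1=r^{-\alpha}\cos\alpha\vartheta .
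\]
Let $\chi=\chi_1(r)\chi_2(x_3,\dots,x_d)$ be smooth, where $\chi_1=1$ near $0$, $\chi_1=0$ for $r>1/2$, and $\chi_2\ne0$ has compact support in the open cube ($\chi_2=1$ if $d=2$). The function $w=\chi h_m$ is not in $H^1(D)$, but $Lw\in L^2(D)$. Thus $u=w-TLw$ is a nonzero solution of $Lu=0$. We claim that $\langle B_tu,g\rangle\to0$ for all $g\in W^{m,q}(\partial D)$. By Lemma \ref{lem:B}(c), it suffices to consider $B_tw$.

Suppose that $F$ is continuous on $\overline D\setminus\{r=0\}$ and $|F|\le Cr^{-\alpha}$. On the ball of radius $c_0t$ about $\Psi_tz$ we have $r\ge\max(3c_0t,r(z)-Ct)\ge c\,r(z)$. Since $\alpha q'<1$ for $q'=q/(q-1)$, dominated convergence gives $(\eta_t*F)\circ\Psi_t\to F$ in $L^{q'}(\partial D)$. For $m=0$, take $F=\chi h_0$, which vanishes a.e.\ on $\partial D$.

For $m=1$, put $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. The Cauchy--Riemann equations give
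\[
\nabla w=\nabla^\perp(\chi h_0)+F,\qquad F=h_1\nabla\chi-h_0\nabla^\perp\chi .
\]
Since $n\cdot F=0$ a.e.\ on $\partial D$, the contribution of $F$ tends to zero. The derivative $n\cdot\nabla^\perp$ is tangential, and integration by parts on $\partial D_t$ moves it to $g\circ\Psi_{-t}$. The remaining contribution is thus at most $C\|\eta_t*(\chi h_0)\|_{L^{q'}(\partial D_t)}\|g\|_{W^{1,q}(\partial D)}$, which also tends to zero.
\end{example}

\section{Sharp global regularity}\label{sec:reg}

On the torus, the endpoint Besov regularity of white noise was found by Veraar \cite{veraar}. His argument with frequency blocks can be used for the BVP once we know that the failure of $H^2$ regularity is controlled by $A_t$.

\begin{lemma}\label{lem:K}
For $v=Tf$ and $0<t\le1$ there is $v^t\in H\cap H^2(D)$ with
\[
\|v-v^t\|_{H^1(D)}+t\|v^t\|_{H^2(D)}\le C\big(\|A_tf\|+t\|f\|\big).
\]
\end{lemma}

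\begin{proof}
Take $\chi\in C_0^\infty(D)$ with $\chi=1$ on $D_t$ and $|\nabla^k\chi|\le Ct^{-k}$ for $k\le2$. Two integrations by parts give the interior estimate
\[
\|\chi\nabla^2v\|\le C\big(\|\chi\Delta v\|+\big\||\nabla\chi||\nabla v|\big\|\big)\le C\big(\|f\|+t^{-1}\|A_tf\|\big).
\]
For $m=0$, take $v^t=\chi v$ and use the product rule and \eqref{eq:poin}. For $m=1$, take $v^t=v\circ\Psi_t$. Then $\|v^t\|_{H^2(D)}\le C\|v\|_{H^2(D_t)}$. The flow maps $D_t$ into itself, so $\|v-v^t\|_{H^1(D_t)}\le Ct\|v\|_{H^2(D_t)}$. Finally, $\|v-v^t\|_{H^1(S_t)}\le C\|A_tf\|$ because $\Psi_t(S_t)\subset S_{2t}$.
\end{proof}

\begin{theorem}\label{th:besov}
Let $X$ be as in Theorem \ref{th:crit}. Almost surely, $X\in B^{2-d/2}_{2,\infty}(D)$ and $X\notin B^{2-d/2}_{2,q}(D)$ for all $q<\infty$.
\end{theorem}

\begin{proof}
For $j\ge0$, let $E_j$ be the span of the $e_k$ with $2^{jd}\le k<2^{(j+1)d}$. By \eqref{eq:weyl} and \eqref{eq:spec},
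\begin{equation}\label{eq:block}
\|Tf\|_{H^s(D)}\le C2^{j(s-2)}\|f\|,\qquad f\in E_j,
\end{equation}
for $s\le1$. By Lemmas \ref{lem:layer}(a) and \ref{lem:K}, the $K$-functional of $Tf$ for the couple $(H^1(D),H^2(D))$ satisfies
\[
K(t,Tf)\le C\min\big\{2^{-j},(t2^{-j})^{1/2}\big\}\|f\| .
\]
Hence $\int_0^\infty t^{-1/2}K(t,Tf)^2\,dt/t\le C2^{-3j/2}\|f\|^2$, which is \eqref{eq:block} for $s=5/4$.

Let $W_j=\sum_{e_k\in E_j}\dot W(e_k)e_k$, so that $X=\sum_jTW_j$. The law of large numbers gives $\|W_j\|^2\le C(\omega)2^{jd}$. With $s_0=2-d/2$, it follows from \eqref{eq:block} that
\[
\|TW_j\|_{H^{s_0\pm1/4}(D)}\le C(\omega)2^{\pm j/4}.
\]
Splitting the series at $j=J$ gives $K(2^{-J/2},X)\le C(\omega)2^{-J/4}$ for the couple $(H^{s_0-1/4}(D),H^{s_0+1/4}(D))$. Therefore $X\in B^{s_0}_{2,\infty}(D)$.

If $X\in B^{s_0}_{2,q}(D)$, then $\dot W=LX\in B^{-d/2}_{2,q}(D)$. Take a sufficiently smooth orthonormal basis of compactly supported wavelets. Let $Z_j$ be the sum of the squared coefficients of $\dot W$ over the wavelets of level $j$ supported in a fixed ball in $D$. Membership in $B^{-d/2}_{2,q}(D)$ with $q<\infty$ forces $2^{-jd}Z_j\to0$. But for large $j$, $Z_j$ is a sum of at least $c2^{jd}$ squares of independent standard normal variables. Hence $\liminf2^{-jd}Z_j>0$ a.s.
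\end{proof}

For $d\le3$, the operator $T$ maps $L^2(D)$ boundedly into $C^{0,\alpha}(\overline D)$ for some $\alpha>0$; see \cite[Theorem 8.29]{gt} and \cite[Theorem 3.14]{nittka}. As observed in \cite{lrh}, Kolmogorov's criterion then gives $X\in C(\overline D)$ a.s. Since the operators $B_t$ do not depend on the law of the unknown, the monotonicity method of \cite{bp} now applies to all three boundary conditions.

\begin{corollary}
Let $d\le3$, and let $F:\R\to\R$ be continuous and nondecreasing. For almost every $\omega$ there is exactly one $u\in L^\infty(D)$ such that
\[
-\Delta u+\lambda u+F(u)=\dot W(\omega)\ \text{ in }D,\qquad \lim_{t\to0}\|B_tu\|_{H^{-m}(\partial D)}=0 .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:B}(c) and Theorem \ref{th:crit}, a bounded $u$ is a solution if and only if $u+TF(u)=X(\omega)$. Equivalently, $v=u-X$ belongs to $H\cap L^\infty(D)$ and
\begin{equation}\label{eq:semi}
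a(v,\phi)+(F(X+v),\phi)=0,\qquad\phi\in H .
\end{equation}
Testing with the difference of two solutions gives uniqueness.

For existence, put $R=\|X\|_{L^\infty(D)}+|F(0)|/\lambda$. Let $F_R$ be the continuous function that equals $F$ on $[-2R,2R]$ and is constant on each side of this interval. With $F_R$ in place of $F$, equation \eqref{eq:semi} is solved by minimizing a coercive convex functional on $H$. Where $v>R$, we have $\lambda v+F_R(X+v)\ge\lambda(v-R)$. Testing with $(v-R)_+$ therefore gives $v\le R$, and similarly $v\ge-R$. Thus $F_R(X+v)=F(X+v)$.
\end{proof}

\section{Approximations}\label{sec:fem}

Let $V_h\subset H$, $0<h\le1/4$, be finite-dimensional subspaces such that
\begin{equation}\label{eq:approx}
\inf_{\phi\in V_h}\|v-\phi\|_{H^1(D)}\le Ch\|v\|_{H^2(D)},\qquad v\in H\cap H^2(D).
\end{equation}
Lagrange elements on shape-regular triangulations of a Lipschitz polytope have this property. For quasi-uniform meshes they also satisfy $\dim V_h\le Ch^{-d}$. The Galerkin approximation $X_h\in V_h$ is defined by $a(X_h,\phi)=\dot W(\phi)$ for all $\phi\in V_h$. It is the approximation studied in \cite{lrh}.

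\begin{theorem}\label{th:fem}
Let $X$ be as in Theorem \ref{th:crit}, and assume \eqref{eq:approx}. If $r\ge0$ and $r>d/2-2$, then
\[
\E\|X-X_h\|^2_{H^{-r}(D)}\le Ch^{\min(2,\;4+2r-d)} .
\]
If in addition $r\le d/2-1$ and $\dim V_h\le Ch^{-d}$, then the reverse inequality holds with another constant. In particular, for such spaces $\E\|X-X_h\|^2_{L^2(D)}\asymp h^{4-d}$ when $d=2,3$.
\end{theorem}

\begin{proof}
The norms decrease with $r$, so we may assume $r\le d/2-1$. Let $T_h$ be the Galerkin solution operator, and let $\sigma_k$ be the singular values of $T-T_h:L^2(D)\to(H,a)$. The function $T_hf$ is the $a$-orthogonal projection of $Tf$ onto $V_h$. Lemma \ref{lem:K}, \eqref{eq:approx} and the min-max principle therefore give
\[
\sigma_k\le\lambda_k^{-1/2},\qquad\sigma_k\le C\big(s_k(A_h)+h\big).
\]
Fix $\gamma$ with $1/d<\gamma<1/(d-1)$, and put $\delta=\max(4h,k^{-\gamma})$. By Lemma \ref{lem:layer},
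\[
s_k(A_h)^2\le2\|A_h1_{S_\delta}\|^2+\frac2k\|A_h1_{D_\delta}\|_{\HS}^2
\le Ch\delta+\frac{Ch}k\int_{k^{-\gamma}}^2\rho^{1-d}d\rho\le C(h^2+hk^{-\gamma}).
\]

Galerkin orthogonality gives $((T-T_h)f,g)=a((T-T_h)f,(T-T_h)g)$. So $T-T_h$, as an operator on $L^2(D)$, has singular values $\sigma_k^2$. By \eqref{eq:weyl}, its singular value of index $2k-1$ as an operator into $H^{-r}(D)$ is at most $Ck^{-r/d}\sigma_k^2$. Since $X-X_h=\widehat{(T-T_h)}\dot W$, we obtain
\[
\E\|X-X_h\|^2_{H^{-r}(D)}\le C\sum_{k\le h^{-d}}k^{-\frac{2r}d}\big(h^4+h^2k^{-2\gamma}\big)+C\sum_{k>h^{-d}}k^{-\frac{2r+4}d}.
\]
The terms with $h^4$ and the last sum contribute $O(h^{4+2r-d})$, because $2r<d<2r+4$. So do the remaining terms, since for $k\le h^{-d}$,
\[
k^{-\frac{2r}d-2\gamma}=k^{\frac{d-2-2r}d}\,k^{-1-2(\gamma-1/d)}\le h^{2+2r-d}\,k^{-1-2(\gamma-1/d)} .
\]

For the lower bound, note that $L:H^{-r}(D)\to H^{-r-2}(D)$ is bounded and that $LT$ is the inclusion of $L^2(D)$. By \eqref{eq:weyl}, the singular values of $T:L^2(D)\to H^{-r}(D)$ are at least $ck^{-(r+2)/d}$. The rank of $T_h$ is at most $\dim V_h$, and hence
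\[
\E\|X-X_h\|^2_{H^{-r}(D)}\ge c\sum_{k>\dim V_h}k^{-\frac{2r+4}d}\ge ch^{4+2r-d}.\qedhere
\]
\end{proof}

\section{Conclusions}

On a Lipschitz domain, the boundary condition in \eqref{eq:bvp} can be checked on a single realization, and it determines the solution among all distributions. For Gaussian white noise, the weak topology of $H^{-m}(\partial D)$ serves this purpose exactly when $d\le4$. In higher dimensions one can use the adapted norm of Definition \ref{def:star}, or let the null set depend on the test function. The proofs use constant coefficients through the mean value formula \eqref{eq:mean}. Variable coefficients and semilinear equations with $d\ge4$ are not covered.

\end{document}
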